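# Optimal geodesic completions of doubling metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Talwar proved that a finite metric of doubling dimension $k$ embeds with distortion $1+\varepsilon$ in a geodesic space, and after scaling in an unweighted graph, of doubling dimension $O(k\log(1/\varepsilon))$. Their lower bound for this problem was $\Omega(\log\log(1/\varepsilon))$. We close this exponential gap: dimension $O(k)+\log_2\log_2(1/\varepsilon)$ suffices, and the coefficient of the second term is optimal. We also determine the covering numbers of the best completions. If the input has covering exponent $s\ne1$, we achieve $O(t^{2s}+t^{s+1}\log(1/\varepsilon))$ at scale ratio $t$. For $t\le\varepsilon^{-1/2}$, the second term is tight, and the first is tight up to a factor $\log^2t$.

## 1. Introduction

Logarithms are to base 2. The *doubling constant* $\lambda(Y)$ of a metric space $Y$ is the least $\lambda$ such that every open ball is covered by $\lambda$ open balls of half the radius. We write $\dim Y=\log\lambda(Y)$.

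Graphs are finite and have positive edge lengths. For a connected graph $H$, let $|H|$ be the geodesic space obtained by treating each edge as an interval, and let $d_H$ be its metric. This is the "convex closure" of [GT].

An *$\varepsilon$-completion* of $(X,d)$ is a geodesic space $Y\supseteq X$ such that
$$d(x,y)\le d_Y(x,y)\le(1+\varepsilon)d(x,y)\qquad(x,y\in X).$$
For finite $X$ with $n\ge 2$ points, $d_{\min}$ is the least nonzero distance and $\Delta=\max\{2,\operatorname{diam}X/d_{\min}\}$.

### Previous results

The best bounds I know of are those of Gupta and Talwar [GT]. Let $k=\dim X$.

* Every finite $X$ has an $\varepsilon$-completion $|H|$ of dimension $O(k\log(1/\varepsilon))$, with $V(H)=X$. This is their main theorem.
* Tree metrics have $\varepsilon$-completions of dimension $O(k+\log\log(1/\varepsilon))$, using extra (Steiner) vertices.
* For $k=O(1)$, dimension $\Omega(\log\log(1/\varepsilon))$ can be necessary. If $V(H)=X$ is required, then $\Omega(\log(1/\varepsilon))$ can be necessary.
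* Every $n$-point metric has an isometric completion of dimension $O(\log n)$.

They note that methods of Semmes [S] also give doubling completions, with a distortion that is not known to approach 1.

### New results

**Theorem A.** *Let $X$ have $n\ge2$ points and doubling dimension $k$, and let $0<\varepsilon\le1/2$. There is a graph $H$ with $X\subseteq V(H)$ such that $|H|$ is an $\varepsilon$-completion of $X$ and*
$$\dim|H|\le O(k)+\log\log(1/\varepsilon).$$
*It has $n\varepsilon^{-O(k)}$ edges and is computable in time polynomial in $n$, $1/\varepsilon$ and $\log\Delta$. Moreover:*

1. *If $X$ is scaled so that $d_{\min}\ge48/\varepsilon$, an unweighted graph achieves the same distortion and dimension bounds.*
2. *$X$ embeds isometrically in a metric graph of dimension at most $O(k)+\log\log\Delta$.*
3. *Every infinite metric space of doubling dimension $k$ has an $\varepsilon$-completion of dimension at most $O(k)+\log\log(1/\varepsilon)$.*

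This follows from a finer statement. An *$r$-set* is a set of diameter at most $r$. For $t\ge1$, let $N_Y(t)$ be the least $N$ such that, for every $R>0$, every $R$-set in $Y$ is a union of at most $N$ sets of diameter at most $R/t$. Following Assouad [A], call $Y$ *$(C,s)$-homogeneous* if $N_Y(t)\le Ct^s$ for all $t\ge1$. The definitions give
$$\lambda(Y)\le N_Y(8),\qquad N_Y(t)\le\lambda(Y)^3\,t^{\dim Y}.\tag{1}$$

**Theorem B.** *Let $X$ be a $(C,s)$-homogeneous space with $n\ge2$ points, where $s>0$ and $s\neq1$. Let $0<\varepsilon\le1/2$. There is a graph $H$ with $X\subseteq V(H)$ such that $|H|$ is an $\varepsilon$-completion of $X$ and*
$$N_{|H|}(t)\le K\bigl(t^{2s}+t^{s+1}\log(1/\varepsilon)\bigr)\qquad(t\ge1).$$
*Distances at most $d_{\min}/\varepsilon$ are preserved exactly. The graph has at most $Kn\varepsilon^{-(s+1)}$ edges, each of length at least $d_{\min}/16$, and is computable in time polynomial in $n$, $1/\varepsilon$ and $\log\Delta$. Here $K$ depends only on $C$ and $s$, and $K\le(2^sC)^{O(1)}$ for $s\ge2$.*

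A $(C,1)$-homogeneous space is covered by taking any $s>1$.

**Theorem C (lower bounds).**

1. *For every integer $\lambda\ge2$ and $0<\varepsilon\le1/4$ there is a finite $X$, with $\lambda(X)\le\lambda$ and $\Delta\le1/(2\varepsilon)$, all of whose $\varepsilon$-completions satisfy $\lambda(Y)\ge(\lambda-1)\lfloor\log(1/(2\varepsilon))\rfloor$.*
2. *For every $s>0$ there are $C,c>0$ with the following property. Whenever $36\le t\le\varepsilon^{-1/2}$, there is a finite $(C,s)$-homogeneous $X$ all of whose $\varepsilon$-completions satisfy*
$$N_Y(t)\ge c\Bigl(\frac{t^{2s}}{\log^2t}+t^{s+1}\log(1/\varepsilon)\Bigr).$$
3. *For $s\ge1$ and $\varepsilon\le36^{-4}$ there is a finite $X$ with $\dim X=O(s)$ such that every $\varepsilon$-completion of the form $|H|$ has either $\dim|H|=\Omega(s\log(1/\varepsilon))$ or $\dim(V(H),d_H)=\Omega(\log\log(1/\varepsilon))$.*

Part 1 shows that the dimension bounds in Theorem A, including the isometric one, are optimal up to the constant in $O(k)$.

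Part 2 shows that the exponent $\max\{2s,s+1\}$ cannot be lowered, even if the constant in front is allowed to be $\varepsilon^{-o(1)}$.

The graph in the main theorem of [GT] has no Steiner vertices, and its vertex set has dimension $O(k)$. Part 3 shows that any asymptotic improvement of their bound must give up both features. Neither feature is required in their motivating problem, which asks for a geodesic space or an unweighted graph containing $X$.

### Method and credits

A spanner joins two well-separated clusters by up to $\varepsilon^{-O(k)}$ long edges, and the midpoints of these edges are far apart. We replace them by one *bridge*: a weighted mesh of trees that realizes all the required distances exactly. We then tie its strands together with auxiliary trees, without creating shortcuts. The resulting bridge has a doubling constant independent of $\varepsilon$. A ball meets bridges of only $O(\log(1/\varepsilon))$ scales larger than its radius, and this is the only source of dependence on $\varepsilon$.

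Net trees and well-separated pairs are standard [CK, HM], as is the charging argument for the size [CGMZ]. The mesh of trees is a classical network [L]. Attaching long connections at a height above $X$ adapts the "exponential tails" of [GT]. Lemma 2 refines their long-edge criterion by a Whitney-type decomposition; a related covering lemma appears in [EG, §2]. Theorem C(1) is their star example with multiplicities.

### Conventions

Homogeneity passes to subsets. For a union of two subsets, the constants add. A change of metric with distortion $D$ multiplies the constant by at most $D^s$. The $\ell_1$-product of a $(C,s)$-homogeneous space and a $(C',s')$-homogeneous space is $(2^{s+s'}CC',s+s')$-homogeneous.

A set is *$u$-separated* if distinct points are at distance at least $u$. In a $(C,s)$-homogeneous space,
$$\text{a $u$-separated $R$-set has at most }C(1+2R/u)^s\text{ points.}\tag{2}$$

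In Sections 3 and 4, $\lesssim$ hides a factor that depends only on $(C,s)$ and is at most $(2^sC)^{O(1)}$ when $s\ge2$. "Has exponent $\alpha$" means "is $(K,\alpha)$-homogeneous with $K\lesssim1$". Section 2 uses the same conventions for the parameters of the space $Z$ considered there.

The quantitative claim can be checked at each step. Every hidden factor is built from boundedly many homogeneity constants, absolute constants raised to the exponent, and geometric series whose ratio is at most $1/2$ in the stated range.

## 2. Net trees

Let $(Z,\rho)$ be a finite, $\tau$-separated, $(C_0,\alpha)$-homogeneous space, with $\alpha>0$. Put $Z_0=Z$. While $|Z_i|>1$, let $Z_{i+1}$ be a maximal $2^i\tau$-separated subset of $Z_i$. Each $Z_i$ is then $2^{i-1}\tau$-separated.

The *net tree $T$ with unit $\tau$* has a node $(z,i)$ for each $z\in Z_i$. This node has *label* $z$, *level* $i$ and *height* $(2^i-1)\tau$. Unless it is the root, it is joined by an edge of length $2^i\tau$ to a parent $(z',i+1)$ with $\rho(z,z')<2^i\tau$. We identify the leaf $(z,0)$ with $z$.

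The root has height at most $4\operatorname{diam}Z$. Indeed, if its level is $q\ge1$, then $Z_{q-1}$ contains two points at distance at least $2^{q-2}\tau$.

Define a metric on the nodes by
$$\hat\rho\bigl((z,i),(z',i')\bigr)=\max\{\rho(z,z'),\ |2^i-2^{i'}|\tau\}.$$
The length of each edge equals the $\hat\rho$-distance between its ends, so $d_T\ge\hat\rho$.

**Lemma 1.** *For $0<r\le R$, every $R$-set of nodes for $\hat\rho$ is a union of $\lesssim(R/r)^\alpha$ $r$-sets for $d_T$.*

*Proof.* Scale so that $\tau=1$, and let $U$ be the set. By (2), and by comparing heights,
$$\begin{gathered}U\text{ has }\lesssim(1+R/2^i)^\alpha\text{ nodes at level }i,\\ U\text{ meets at most one level with }2^i>R.\end{gathered}\tag{3}$$

Let $i_0\ge0$ be least with $2^{i_0}>r/4$. Then $2^{i_0}-1\le r/2$. If the root has level below $i_0$, the whole tree is an $r$-set.

Otherwise, group the nodes of $U$ of level at most $i_0$ by their ancestor at level $i_0$. Each group is an $r$-set for $d_T$. The labels of these ancestors form an $r/8$-separated $2R$-set, so there are $\lesssim(R/r)^\alpha$ groups.

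Take the remaining nodes as singletons. Summing (3) over $i>i_0$ shows that there are $\lesssim(R/r)^\alpha$ of them. ∎

**Lemma 2.** *Suppose $\alpha\ne1$. Let $G$ be a simple graph on $Z$ in which each edge $zz'$ has length between $\rho(z,z')$ and $10\tau$. Let $H$ be a connected graph containing $T\cup G$ as a subgraph, with $d_H\ge\hat\rho$ on the nodes of $T$. Then $(|T\cup G|,d_H)$ has exponent $\max\{\alpha,1\}$.*

*Proof.* Scale so that $\tau=1$. Diameters refer to $d_H$. Since $\hat\rho\le d_H\le d_T$ on nodes, Lemma 1 and (3) hold with $d_H$ throughout. We first show that, for every $u>0$,
$$\text{a $u$-set of nodes is incident to }\lesssim1\text{ edges of }T\cup G\text{ longer than }u.\tag{4}$$

By (2), each node has $\lesssim1$ children and $\lesssim1$ neighbours in $G$. An edge at a level-$i$ node has length at most $10\cdot2^i$, so only levels with $2^i>u/10$ matter. By (3), the set has $\lesssim1$ nodes at those levels. This proves (4).

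Now let $S\subseteq|T\cup G|$ be an $R$-set, and let $r\le R$. For $p\in S$, let $\nu(p)$ be the nearer end of an edge containing $p$, and let $\delta(p)$ be the distance to it along that edge.

If some $\delta(p)>R$, then $S$ lies in an interval of length $2R$, and $\lceil2R/r\rceil$ $r$-sets cover it. So assume all $\delta(p)\le R$. Then $\nu(S)$ is a $3R$-set.

To cover the points with $\delta(p)\le r/4$, cover $\nu(S)$ by $\lesssim(R/r)^\alpha$ sets of diameter at most $r/2$, and take preimages.

Each remaining point satisfies $u<\delta(p)\le2u$ for some $u=2^qr/4<R$ with $q\in\{0,1,\dots\}$. Fix $u$, and cover $\nu(S)$ by $\lesssim(R/u)^\alpha$ $u$-sets. By (4), the points in question lie on $\lesssim(R/u)^\alpha$ edges. On each edge they lie in two intervals of length at most $u$, and each interval is a union of $\lceil u/r\rceil\le4u/r$ $r$-sets.

The total for these points is $\lesssim\sum_u(R/u)^\alpha(u/r)$. This geometric sum is $\lesssim(R/r)^\alpha$ if $\alpha>1$, and $\lesssim R/r$ if $\alpha<1$. ∎

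## 3. Bridges

Let $X$ be as in Theorem B, scaled so that $d_{\min}=16$. Let $T$ be its net tree with unit 1, with nets $X_i$ and node metric $\hat d$. For nodes $x,y$, we write $d(x,y)$ for the distance between their labels. Put
$$m=\lceil\log(1/\varepsilon)\rceil,\qquad i(j)=\max\{j-m,0\},\qquad\sigma=s+\max\{s,1\}.$$

A *separated pair of scale $j$* is an unordered pair $\{a,b\}\subseteq X_j$ with
$$14\cdot2^j\le d(a,b)\le34\cdot2^j.$$
Fix such a pair, and put $L=2^j$ and $\tau=2^{i(j)}$. Let $A$ and $B$ be the sets of level-$i(j)$ descendants of $(a,j)$ and $(b,j)$, where a node counts as its own descendant. Call the elements of $A\cup B$ *ports*.

**Lemma 3.** *There is a connected graph $Q$, whose vertices include the ports, with the following properties.*

* *(a) $d_Q\ge d$ on $A\cup B$, and $d_Q(x,y)=d(x,y)$ for $x\in A$, $y\in B$.*
* *(b) $|Q|$ has exponent $\sigma$ and diameter at most $c_0L$, where $c_0=1300$.*
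* *(c) The set of points of $|Q|$ at distance less than $L$ from a port has exponent $s+1$.*
* *(d) Every $R$-set of ports for $d$ is a union of $\lesssim1$ $R$-sets for $d_Q$.*
* *(e) After suppressing non-port vertices of degree two, $Q$ has $O(2^m|A||B|)$ edges.*

*Proof.*

**Step 1: two trees.** Take a copy of the union of the paths in $T$ from $A$ to $(a,j)$. Attach at $(a,j)$ a path of length $L+\tau$, the *stem*, and call its free end $a^*$. All edge lengths are multiples of $\tau$, so we may subdivide into edges of length $\tau$. Call the result $T_A$, root it at $a^*$, and let $d_A$ be its metric.

Write $\ell(u)=d_A(a^*,u)$ for the depth of $u$. The tree has diameter $2L$, and $\ell=2L$ on $A$. On $A$ we also have $d_A=d_T\ge d$. Define $T_B$, $b^*$, $d_B$ and $\ell$ on $T_B$ in the same way.

Lemma 2, with $G$ edgeless and $H=T$, shows that $|T|$ has exponent $\max\{s,1\}$. So do $T_A$ and $T_B$, since each is a subtree of $|T|$ together with an interval.

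Let $\varphi(x)=(d(x,z))_{z\in X}$ be the isometric embedding of $X$ in $\ell_\infty^X$. Define $\varphi$ on $T_A$ and $T_B$ as follows. Send each node of $T$ to the image of its label, interpolate linearly on the edges of $T$, and let $\varphi$ be constant on each stem. This map is 1-Lipschitz on each tree. The two images lie within $L$ of $\varphi(a)$ and $\varphi(b)$, respectively, so
$$12L\le\|\varphi(u)-\varphi(v)\|\le36L\qquad(u\in T_A,\ v\in T_B).\tag{5}$$

**Step 2: the mesh.** Let
$$V_1=A\times V(T_B),\qquad V_2=V(T_A)\times B,\qquad V=V_1\cup V_2.$$
The two *halves* $V_1,V_2$ intersect in $A\times B$. Identify the port $x\in A$ with $(x,b^*)$, and the port $y\in B$ with $(a^*,y)$. On $V_1$ define
$$g(x,v)=\frac{\ell(v)}{4L}\,\|\varphi(x)-\varphi(v)\|.$$
Then $g(x,b^*)=0$, and $g(x,y)=d(x,y)/2$ for $y\in B$.

For each $x\in A$ and each vertex $v$ of $T_B$ with child $w$, join $(x,v)$ to $(x,w)$ by a *mesh edge* of length $g(x,w)-g(x,v)$. This length equals
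$$\frac{\tau}{4L}\|\varphi(x)-\varphi(w)\|+\frac{\ell(v)}{4L}\Bigl(\|\varphi(x)-\varphi(w)\|-\|\varphi(x)-\varphi(v)\|\Bigr).$$
By (5), the first term lies in $[3\tau,9\tau]$. The second has absolute value at most $\tau/2$. So the length lies in $[\tau,10\tau]$.

Define the mesh edges of $V_2$ symmetrically. For $x\in A$ and $y\in B$, the mesh contains a path from $x$ through $(x,y)$ to $y$ of length exactly $d(x,y)$.

**Step 3: an auxiliary metric.** Temporarily add the following edges.

* In the first half, join $(x,v)$ to $(x',v)$ with length $2d_A(x,x')$.
* In the second half, join $(u,y)$ to $(u,y')$ with length $2d_B(y,y')$.

Let $\rho$ be the resulting shortest-path metric on $V$. Let $\kappa=d_A+d_B$ be the product metric. Every edge is at least as long as the $\kappa$-distance between its ends. Within one half, we can change one coordinate at a time. Hence
$$\rho\ge\kappa\text{ on }V,\qquad\rho\le10\kappa\text{ on each of }V_1,V_2.\tag{6}$$
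In particular, $(V,\rho)$ is $\tau$-separated and has diameter at most $80L$.

We claim that
$$\rho\ge d\text{ on the ports.}\tag{7}$$
Call the ports and the vertices of $A\times B$ *junctions*. Put $\Phi(z)=\varphi(z)$ for a port $z$, and $\Phi(x,y)=(\varphi(x)+\varphi(y))/2$ on $A\times B$. Cut a path between two ports at every junction. It suffices to show that each piece is at least as long as the distance between the $\Phi$-images of its ends.

A piece uses edges of only one half, say the first. Its ends are then $(x,v)$ and $(x',v')$ with $v,v'\in B\cup\{b^*\}$. Up to reversing the piece, there are three cases.

* If $v=v'=b^*$, its length is at least $d(x,x')$ by (6), as required.
* If $v,v'\in B$, its length is at least $d(x,x')+d(v,v')$ by (6), which suffices.
* Suppose $v=b^*$ and $v'=y\in B$. Every edge of the first half is at least as long as the $d$-distance between its first coordinates plus the absolute change in $g$. For mesh edges this is an equality. For temporary edges it holds because $g(\cdot,w)$ is $\tfrac12$-Lipschitz for $d$, for every $w$. The piece therefore has length at least
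$$d(x,x')+\tfrac12d(x',y)\ge\|\varphi(x)-\Phi(x',y)\|.$$

This proves (7). Now discard the temporary edges.

**Step 4: tying the strands together.** Define the *collar*
$$W_1=\{(x,v)\in V_1:\ell(v)\le L\}\cup\{(u,y)\in V_2:\ell(u)\le L\}.$$
Define the *core* $W_2$ in the same way, with $\ge L$ in place of $\le L$. Since $L$ is a multiple of $\tau$, each mesh edge has both ends in exactly one of these sets. Let $G_q$ be the part of the mesh on $W_q$, for $q=1,2$.

Vertices of depth at most $L$ lie on the stems. Thus, by (6) and the rules for products and unions, $(W_1,\rho)$ has exponent $s+1$ and $(W_2,\rho)$ has exponent $\sigma$.

Let $T_q$ be the net tree of $(W_q,\rho)$ with unit $\tau$. Its leaves are the points of $W_q$, and all its other nodes are new. Set
$$Q_q=G_q\cup T_q,\qquad Q=Q_1\cup Q_2.$$

A path in $Q$ between vertices of $V$ splits into mesh edges and leaf-to-leaf paths in $T_1$ or $T_2$. Hence $d_Q\ge\rho$ on $V$.

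A path between nodes of $T_q$ splits into edges of $T_q$ and paths between leaves of $T_q$. Hence $d_Q\ge\hat\rho$ on those nodes.

Both $s+1$ and $\sigma$ exceed 1. Lemma 2 therefore shows that, in the metric $d_Q$,
$$|Q_1|\text{ has exponent }s+1,\qquad|Q_2|\text{ has exponent }\sigma.\tag{8}$$

**Step 5: verification.**

(a) This follows from $d_Q\ge\rho$, from (7), and from the paths in Step 2.

(b) The exponent follows from (8), since $s+1\le\sigma$. Each $|T_q|$ has diameter at most $8\cdot80L$. The two trees share a leaf, and each point of a mesh edge is within $5L$ of a leaf. So $\operatorname{diam}|Q|\le1290L$.

(c) The ports lie in $Q_1$, and $|Q_1|\cap|Q_2|=W_1\cap W_2$. Every vertex of this intersection has $\kappa$-distance at least $L$ from every port. The set in (c) therefore lies in $|Q_1|$, and (8) applies.

(d) The ports have equal heights, so $d=\hat d$ on them. Lemma 1 for $T$ splits the given set into $\lesssim1$ $R$-sets for $d_T$. Intersect these with $A$ and with $B$. Each resulting set is a $2R$-set in $(W_1,\rho)$. Now apply Lemma 1 for $T_1$.

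(e) The mesh has at most $2|A||B|(2L/\tau+1)$ vertices and at most that many edges, and $L/\tau\le2^m$. A tree with $N$ leaves has $O(N)$ edges after its degree-two vertices are suppressed. ∎

## 4. Proofs of the upper bounds

### Proof of Theorem B

Form $H$ from $T$ by attaching, at its ports, the bridge $Q$ of every separated pair of every scale. A bridge meets the rest of $H$ only in its ports.

**Distortion.** A path between nodes of $T$ splits into edges of $T$ and port-to-port paths inside single bridges. The ports of one bridge have equal heights. Lemma 3(a) therefore gives
$$d_H\ge\hat d\text{ on the nodes of }T.\tag{9}$$
In particular, $d_H\ge d$ on $X$.

Given distinct $x,y\in X$, choose $j\ge0$ with $16\cdot2^j\le d(x,y)<32\cdot2^j$. Level $j$ exists because $d_T(x,y)\ge d(x,y)$. The labels of the level-$j$ ancestors of $x$ and $y$ are within $2^j$ of $x$ and $y$, so they form a separated pair of scale $j$.

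Let $i=i(j)$. The level-$i$ ancestors $x',y'$ are ports on opposite sides of the corresponding bridge. Thus
$$d_H(x,y)\le2(2^i-1)+d(x',y')\le d(x,y)+4(2^i-1).$$
If $j\le m$, the error is zero. This includes all pairs with $d(x,y)\le16/\varepsilon$. If $j>m$, the error is at most $4\cdot2^{j-m}\le\varepsilon d(x,y)$.

**Covering numbers.** Let $S\subseteq|H|$ be an $R$-set, and put $r=R/t$. For each $L=2^j$,
$$S\text{ meets }\lesssim(1+R/L)^s\text{ bridges of scale }j.\tag{10}$$
Indeed, each point of the bridge of $\{a,b\}$ is within $(c_0+1)L$ of $(a,j)$. By (9), the possible labels $a$ form an $L/2$-separated set of diameter at most $R+2(c_0+1)L$. By (2), there are $\lesssim(1+R/L)^s$ such labels, and each has $\lesssim1$ partners $b$.

We cover $S$ in three parts.

*The tree and the small bridges, with $c_0L\le r/4$.* Map each point of $S$ in this part to a point of $|T|$ within distance $r/4$. The image is a $2R$-set. By (9) and Lemma 2, it is a union of $\lesssim t^{\max\{s,1\}}\le t^\sigma$ sets of diameter at most $r/2$. Their preimages are $r$-sets.

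*The medium bridges, with $r/(4c_0)<L\le R$.* By Lemma 3(b), each is a union of $\lesssim(L/r)^\sigma$ $r$-sets. By (10), the total is
$$\lesssim\sum_{L\le R}(R/L)^s(L/r)^\sigma=t^\sigma\sum_{L\le R}(L/R)^{\sigma-s}\le2t^\sigma.$$
Here $L$ runs over powers of two, and $\sigma-s\ge1$.

*The large bridges, with $L>R$.* Let $Q$ be a large bridge meeting $S$. We first show that
$$S\cap|Q|\text{ is a union of }\lesssim1\text{ sets of }d_Q\text{-diameter at most }4R.\tag{11}$$

Fix $p_0\in S\cap|Q|$. Let $P$ be the set of ports of $Q$ within $d_H$-distance $R$ of $p_0$. A shortest path from $p\in S\cap|Q|$ to $p_0$ either stays in $|Q|$ or reaches $P$ before leaving $|Q|$. So $p$ is within $d_Q$-distance $R$ of $P\cup\{p_0\}$. By (9), $P$ is a $2R$-set for $d$. Lemma 3(d) now gives (11).

If only one large bridge meets $S$, then (11) and Lemma 3(b) cover its part of $S$ by $\lesssim t^\sigma$ $r$-sets.

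Suppose instead that at least two large bridges meet $S$. Let $Q$ be any of them, and let $p\in S\cap|Q|$. A shortest path from $p$ to a point of $S$ in another bridge contains a port of $Q$. The first such port is within $d_Q$-distance $R<L$ of $p$. By (11) and Lemma 3(c), $S\cap|Q|$ is a union of $\lesssim t^{s+1}$ $r$-sets.

It remains to count these bridges. Each has a port within $R$ of $S$. By (9), their port heights $2^{i(j)}-1$ differ by at most $3R$. Their scales fall into three classes.

* There are at most $m+1$ scales with $j\le m$.
* There are at most $m+2$ scales with $R<2^j\le3R\cdot2^m$.
* Every other scale has $i(j)=j-m$ and $2^{j-m}>3R$. Two such scales have port heights differing by more than $3R$, so at most one occurs.

By (10), $\lesssim m$ large bridges meet $S$. Adding the three parts gives
$$N_{|H|}(t)\lesssim t^\sigma+mt^{s+1}\lesssim t^{2s}+t^{s+1}\log(1/\varepsilon).$$

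**Size and time.** Suppress degree-two vertices other than ports and points of $X$. This does not change $|H|$. By Lemma 3(e), the remaining graph has $O(n+2^m\Sigma)$ edges, where $\Sigma$ is the sum of $|A||B|$ over all bridges.

A scale $j$, together with the labels $\{x,y\}$ of two opposite ports, determines the bridge. By (5), $12\cdot2^j\le d(x,y)\le36\cdot2^j$. So each pair $\{x,y\}$ contributes at most twice to $\Sigma$, and $\Sigma\le n^2$.

Let $i^*(x)=\max\{i:x\in X_i\}$. Name a contributing pair so that $i^*(x)\le i^*(y)$. Then $y\in X_{i^*(x)}$ and $d(x,y)\le36\cdot2^{i^*(x)+m}$. By (2), each $x$ has $\lesssim2^{ms}$ such partners. Hence $\Sigma\lesssim n2^{ms}$, and there are $\lesssim n\varepsilon^{-(s+1)}$ edges. Every edge has length at least $1=d_{\min}/16$.

The meshes have $O(n^2/\varepsilon)$ vertices in total. The tree $T$ has $O(\log\Delta)$ levels, and each $T_q$ has $O(m)$ levels. The construction uses only greedy nets, evaluations of $g$, and shortest-path computations. It therefore takes polynomially many arithmetic operations in $n$, $1/\varepsilon$ and $\log\Delta$. ∎

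### Proof of Theorem A

Since $n\ge2$, we have $k\ge1$. By (1), Theorem B applies with $s=\max\{k,2\}$ and $C=2^{3k}$. It gives the size and time bounds, and
$$\lambda(|H|)\le N_{|H|}(8)\le2^{O(k)}\log(1/\varepsilon).$$

*Part 1.* Use $\varepsilon/3$ in place of $\varepsilon$. All edges then have length at least $3/\varepsilon$. Round each length up to an integer and subdivide into unit edges, obtaining $H'$.

Distances in the metric graph grow by a factor between $1$ and $1+\varepsilon/3$, and $(1+\varepsilon/3)^2\le1+\varepsilon$. Also $N_{|H'|}(8)\le N_{|H|}(16)$. This bounds the dimension of both $|H'|$ and its vertex set.

*Part 2.* Take $\varepsilon=1/\Delta$. Theorem B then preserves every distance.

*Part 3.* A doubling space $X$ is separable. Choose increasing finite subsets with dense union and a common base point. All are $(C,s)$-homogeneous. Let $H_1,H_2,\dots$ be their graphs from Theorem B, and let $Y$ be a pointed ultralimit of the spaces $|H_q|$.

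An ultralimit of geodesic spaces is complete and geodesic [BH, Ch. I.5]. The dense union embeds in $Y$ with the required distortion, and the embedding extends to $X$ by completeness.

Consider a finite $R$-set in $Y$ whose pairwise distances exceed $R/(2t)$. For some $q$, its representatives form a $2R$-set in $|H_q|$ whose pairwise distances still exceed $R/(2t)$. It therefore has at most $\sup_qN_{|H_q|}(4t)$ points. Taking maximal such subsets shows that $N_Y(t)\le\sup_qN_{|H_q|}(4t)$. Now apply (1). ∎

## 5. Proof of Theorem C

### Part 1

Let $X$ be the vertex set of a star with centre $o$. It has $\lambda-1$ leaves at distance $2^i$ from $o$, for each integer $i$ with $0\le i\le\log(1/(4\varepsilon))$. Write $|v|=d(o,v)$. Clearly $\Delta\le1/(2\varepsilon)$.

If a ball of radius $2r$ has at least two points, all its points satisfy $|v|<2r$. It is covered by $B(o,r)$ and the at most $\lambda-1$ leaves with $r\le|v|<2r$. Thus $\lambda(X)\le\lambda$.

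In an $\varepsilon$-completion $Y$, let $p_v$ be the point at distance 1 from $o$ on a geodesic to the leaf $v$. For $v\ne v'$, the triangle inequality gives
$$d_Y(p_v,p_{v'})\ge2-\varepsilon(|v|+|v'|)\ge3/2.$$
All these points lie in $B(o,3/2)$, and an open ball of radius $3/4$ contains at most one of them. There are $(\lambda-1)\lfloor\log(1/(2\varepsilon))\rfloor$ such points. ∎

### Part 2

Put $\theta=36/t\le1$ and $\beta=\lfloor s\log(1/\theta)\rfloor+1$. On $\Gamma=\{0,1\}^\beta$, give distinct strings the distance $u(x,x')=2^{-l/s}$, where $l$ is the length of their longest common prefix. This ultrametric space is $\theta$-separated, has diameter 1, and has $M=2^\beta\ge\theta^{-s}$ points.

It is also $(2,s)$-homogeneous. It suffices to check $r\le R\le1$. The strings of an $R$-set share their first $\min\{\beta,\lceil s\log(1/R)\rceil\}$ bits, and fixing at most $s\log(R/r)+1$ further bits gives an $r$-set.

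We build one space for each term of the bound. Their disjoint union, with all cross distances equal to one sufficiently large number, then proves the statement.

**The term $t^{s+1}\log(1/\varepsilon)$.** Let $J=\lfloor\frac12\log(1/\varepsilon)\rfloor$. Let $F=\{0,1,\dots,J\}$ be the star metric with centre 0 and leaf $i$ at distance $2^i$. Let $X'=\Gamma\times F$, with the sum metric.

As in Part 1, an $R$-set in $F$ is the union of one $r$-set and at most $2+\log(R/r)$ singletons. So $F$ is $(C_s,s)$-homogeneous with $C_s=3+2/s$. It follows that $X'$ is $(2^{s+1}C_s,s)$-homogeneous, by the following cases.

* If $r\ge2$, cover the projection to $F$ by $r/2$-sets.
* If $R<2$, the set lies in one copy of $\Gamma$.
* If $r<2\le R$, the set meets at most $C_sR^s$ copies of $\Gamma$. Each copy is a union of at most $2(2/r)^s$ $r$-sets.

Let $Y$ be an $\varepsilon$-completion of $X'$. Since $\operatorname{diam}X'\le4\varepsilon^{-1/2}$, we have $d\le d_Y\le d+\eta$ on $X'$, where $\eta=4\sqrt\varepsilon\le\theta/9$.

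For $x\in\Gamma$ and $1\le i\le J$, fix a geodesic from $(x,0)$ to $(x,i)$. For $h\in[1,2]$, let $z(x,i,h)$ be its point at distance $h$ from $(x,0)$. All these points lie in a 6-set. For $z=z(x,i,h)$ and $z'=z(x',i',h')$, we have
$$d_Y(z,z')\ge u(x,x')+|h-h'|-\eta,\tag{12}$$
$$d_Y(z,z')\ge h+h'-2\eta\ge1\qquad\text{if }i\ne i'.\tag{13}$$

To prove (12), go from $(x,0)$ to $(x',i')$ through $z$ and $z'$. This gives
$$u(x,x')+2^{i'}\le h+d_Y(z,z')+(2^{i'}+\eta-h').$$
Then exchange the roles of $z$ and $z'$. To prove (13), go from $(x,i)$ to $(x',i')$ through $z$ and $z'$. This gives
$$2^i+2^{i'}\le(2^i+\eta-h)+d_Y(z,z')+(2^{i'}+\eta-h').$$

Now restrict $h$ to $\{1,1+\theta,1+2\theta,\dots\}\cap[1,2]$. We obtain at least $JM/\theta$ points, with pairwise distances at least $8\theta/9>6/t$. Hence
$$N_Y(t)\ge J\,(t/36)^{s+1}.$$

**The term $t^{2s}/\log^2t$.** Let $A$ and $B$ be disjoint copies of $\Gamma$, and put $q=2\beta+2$. There is a set $E\subseteq A\times B$ with $|E|\ge M^2/2$ that contains no product of two $q$-element sets. Indeed, a uniformly random subset has the required size with probability at least $1/2$. It contains such a product with probability at most $M^{2q}2^{-q^2}=2^{-2q}<1/2$.

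Let $X''=A\cup B$, with the metric $u$ on each copy. For $x\in A$ and $y\in B$, put
$$d(x,y)=\begin{cases}1&\text{if }(x,y)\in E,\\1+\theta&\text{otherwise.}\end{cases}$$
This is a metric, because nonzero distances within a copy lie in $[\theta,1]$. It is $(4,s)$-homogeneous.

Let $Y$ be an $\varepsilon$-completion of $X''$. Fix a geodesic $\gamma_{xy}$ for each $(x,y)\in E$. Put $w=\theta/9=4/t$, and note that $\varepsilon\le t^{-2}<\theta/6$.

For $p\in Y$, consider the geodesics $\gamma_{xy}$ that pass within distance $w$ of $p$. Let $A(p)$ and $B(p)$ be their sets of endpoints in $A$ and in $B$. Then
$$d_Y(p,p')\le w\quad\Longrightarrow\quad A(p)\times B(p')\subseteq E.\tag{14}$$
To see this, suppose $\gamma_{xy}$ and $\gamma_{x'y'}$ come within $3w$ of each other. Exchanging their final portions gives
$$d(x,y')+d(x',y)\le2(1+\varepsilon)+6w<2+\theta.$$
So both distances equal 1, which proves (14).

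Let $U=\{p:|A(p)|\ge q\}$ and $U'=\{p:|B(p)|\ge q\}$. By (14) and the choice of $E$, every point of $U$ is at distance more than $w$ from every point of $U'$.

No $x\in A$ belongs to $U$. Indeed, if $\gamma_{x'y'}$ passes within $w$ of $x$, then
$$1+\varepsilon\ge u(x',x)+1-2w.$$
So $u(x',x)<\theta$, which forces $x'=x$. Similarly, no $y\in B$ belongs to $U'$.

If $\gamma_{xy}$ were contained in $U\cup U'$, it would start in $U'$ and end in $U$. This is impossible, because $\gamma_{xy}$ is connected. So for each $e\in E$ we can choose $p_e\in\gamma_e\setminus(U\cup U')$.

If $d_Y(p_e,p_{e'})\le w$, then $e'\in A(p_e)\times B(p_e)$. A $w$-set therefore contains $p_e$ for at most $q^2$ values of $e$. All the points $p_e$ lie in a set of diameter at most $3(1+\varepsilon)\le4$. Since $4/w=t$,
$$N_Y(t)\ge\frac{M^2}{2q^2}\ge\frac{(t/36)^{2s}}{2(2s\log t+4)^2}.$$
This completes the proof of Part 2. ∎

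### Part 3

Use $X'$ with $t=\varepsilon^{-1/2}$. By (1), $\dim X'=O(s)$. Also $\theta\le\varepsilon^{1/4}$, so $M\ge\varepsilon^{-s/4}$. Let $Y=|H|$ be an $\varepsilon$-completion. By (1), every space $Z$ satisfies $N_Z(12)\le\lambda(Z)^7$.

Suppose that for every $i$ some point $z(x,i,h)$ is a vertex of $H$. By (13), $V(H)$ contains a 1-separated 6-set with $J$ points. Then
$$\dim(V(H),d_H)\ge\tfrac17\log J=\Omega(\log\log(1/\varepsilon)).$$

Otherwise, for some $i$, each of the $M$ arcs $\{z(x,i,h):1\le h\le2\}$ lies in the interior of an edge. Each arc is then the closed ball of radius $1/2$ about its midpoint. The arcs are disjoint by (12). Their midpoints therefore form a 6-set with pairwise distances greater than $1/2$, and
$$\dim|H|\ge\tfrac17\log M\ge\tfrac{s}{28}\log(1/\varepsilon).$$
This completes the proof of Theorem C. ∎
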